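# Poisson Cell Sampling and the bias of Chord Length Sampling for dilute $d$-dimensional Markov binary mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chord Length Sampling (CLS) replaces the frozen geometry of a stochastic medium by interfaces that are drawn in flight and then forgotten. Benchmark calculations for Markov mixtures suggest that its error falls as the dimension $d$ grows and as the chord length shrinks. We examine both trends analytically for a dilute material of volume fraction $p$ whose chunks may be arbitrarily opaque. We introduce Poisson Cell Sampling, an algorithm that stores one random polyhedron at a time. For $d=2,3$ we prove that it reproduces the law of particle histories up to an error $O(p\log(1/p))$, uniformly as the chunks become opaque. In the same limit, the error of CLS persists. For scattering chunks of optical thickness $\tau$ in a void, CLS overestimates the transmission of a thick slab by a factor $1+3\tau/2$ for $d=1$, and by a smaller factor in $(1,2]$ for $d=2,3$. For opaque chunks this factor is at least $1.616$ for $d=2$ and equals $1.447\ldots$ for $d=3$. For absorbing chunks, CLS gives a pointwise lower bound at every volume fraction.

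## 1. Introduction

Neutrons in two-phase coolants and photons in clouds or mixed plasmas travel through media that are known only statistically [1]. For one speed and isotropic scattering, the angular flux in each realization satisfies

$$\boldsymbol\omega\cdot\nabla\varphi+\Sigma(\mathbf r)\varphi=\Sigma_s(\mathbf r)\int\varphi(\mathbf r,\boldsymbol\omega')\,d\boldsymbol\omega'+S, \tag{1}$$

where $d\boldsymbol\omega$ is the uniform probability measure on the sphere. Reference values of the ensemble average $\langle\varphi\rangle$ require solving Eq. (1) in many realizations. CLS [2] avoids this cost by generating material interfaces along each trajectory. It solves the Levermore–Pomraning equations, which are approximate in the presence of scattering.

Larmier et al. [3] compared CLS with reference solutions in dimensions $d=1,2,3$, using the benchmark of Adams, Larsen and Pomraning [4] as extended by Brantley [5]. They observed that CLS generally improves with increasing $d$ and with decreasing chord length, and suggested that these trends hold more widely.

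Several algorithms restore part of the missing memory. In slab geometry, Algorithm B of Zimmerman and Adams [2] retains the current layer. Its extension to higher dimensions was considered impractical, because the relevant distributions of Poisson polyhedra are unknown. Poisson-Box Sampling [6] uses Cartesian boxes instead. Other developments include Conditional Point Sampling [7] and memory-preserving CLS for heterogeneous statistics [8]. To our knowledge, the accuracy of these methods in multidimensional scattering media has been assessed only numerically.

On the analytical side, the dilute limit of the Levermore–Pomraning equations was studied in [9]. Their diffusion coefficient is known to be too large for $d=1$ [10]. In astrophysics, opaque clumps are often treated as single scatterers [11–13]. That picture underlies the present work, but it needs justification for Markov mixtures, where chunks that are far apart can share a bounding plane.

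In this work we obtain three results.

1. We define Poisson Cell Sampling (PCS), a multidimensional counterpart of Algorithm B for the dilute material. We bound its error uniformly in the opacity of the chunks (Theorem 1).
2. We determine the limiting bias of CLS for scattering chunks (Theorem 2). This proves the dimensional trend of [3] for dilute opaque chunks. It also shows that small chunks alone do not make CLS accurate.
3. We determine the sign of the CLS error for absorbing chunks, with no limit taken (Theorem 3).

Sections 2 and 3 specify the problem and its reference solution. Section 4 describes PCS, Section 5 establishes its accuracy, and Section 6 treats CLS. Conclusions follow in Section 7.

## 2. Benchmark specifications

Particles move in three dimensions through a non-multiplying slab $0<x<L$ with leakage at both faces. The slab is laterally unbounded. The cube with reflecting sides used in [3] has the same CLS solution, but in general a different reference solution for $d>1$. Only Theorem 3 covers that cube as well.

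The medium depends on the first $d$ coordinates, and geometric statements about cells refer to the projection on $\mathbb R^d$. For a direction $\boldsymbol\omega$ with projection $\boldsymbol\omega_\parallel$, put $s=|\boldsymbol\omega_\parallel|$ and $\mathbf e=\boldsymbol\omega_\parallel/s$.

The materials $\alpha,\beta$ have mean chord lengths $\Lambda_i$, total cross sections $\Sigma_i$ and scattering cross sections $\sigma_i$. Material $\beta$ has volume fraction $p$. We write

$$\rho=\frac1\Lambda=\frac1{\Lambda_\alpha}+\frac1{\Lambda_\beta},\qquad \nu=\frac1{\Lambda_\alpha}=p\rho,\qquad \rho_\beta=\frac1{\Lambda_\beta}=(1-p)\rho,\qquad \tau=\sigma_\beta\Lambda_\beta .$$

In CLS the material label changes from $\alpha$ to $\beta$ at rate $\nu s$ per unit path length, and back at rate $\rho_\beta s$.

The source is independent of the medium. Given the birth position, its direction has density at most $4$ with respect to $d\boldsymbol\omega$. This includes isotropic illumination of the face $x=0$ (*suite* I) and isotropic interior sources (*suite* II).

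We generate trajectories with the scattering cross sections alone and represent absorption by the weight $\exp(-\int(\Sigma-\sigma))$. A *score* is a function $\mathcal O\in[0,1]$ of the trajectory and of the materials along it. Reflection $R$, transmission $T$, leakage and absorption in any region are means of scores. By reciprocity, the *suite* I scalar flux at depth $x$ is four times the probability that a particle born isotropically there escapes through $x=0$. It can therefore also be estimated by a score.

## 3. Reference solutions

### 3.1. Poisson tessellations

The medium is cut by a Poisson process of hyperplanes $h=\{\mathbf z:\mathbf n\cdot\mathbf z=t\}$, $t>0$, with intensity

$$\Theta(dh)=\kappa_d\,\rho\,d\mathbf n\,dt,\qquad(\kappa_1,\kappa_2,\kappa_3)=(2,\pi,4).$$

Here $d\mathbf n$ is the uniform probability measure on unit normals. A segment of length $r$ is crossed $\rho r$ times on average. We use standard consequences of the Mecke formula for Poisson processes [14, 15].

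For a polytope $C$, let $[C]$ be the set of hyperplanes meeting its interior. The intensity measure of the cells is

$$M(dC)=e^{-\Theta[C]}\,\Theta_*(dC), \tag{2}$$

where $\Theta_*$ assigns the measure $\Theta^{\otimes f}/f!$ to the $f$ facet hyperplanes of $C$.

Define a random cell with law $Q_{\mathbf z,\mathbf e}$ as follows. Draw a hyperplane through $\mathbf z$ whose normal has density proportional to $|\mathbf n\cdot\mathbf e|$. Add an independent copy of the Poisson process, and take the cell entered from $\mathbf z$ in direction $\mathbf e$. On the set of cells met by a line $\mathbf z(r)=\mathbf z_0+r\mathbf e$,

$$M(dC)=\rho\,dr\,Q_{\mathbf z(r),\mathbf e}(dC). \tag{3}$$

Let $b$ be the largest distance from $\mathbf z$ to a point of the cell containing it in the independent copy. The entered cell lies in the ball of radius $b$ about $\mathbf z$.

The variable $\rho b$ has an exponential tail. Indeed, one can choose finitely many spherical caps such that hyperplanes within distance $t$, with one normal in each cap, always enclose $\mathbf z$ in a polytope of radius $O(t)$. The number of facets has moments of all orders, since every facet hyperplane lies within distance $b$.

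An added hyperplane at distance $t$ from $\mathbf z$ can be a facet only if $t\le b$. The Mecke formula therefore gives, for $g\ge0$,

$$\mathbb E\sum_{\text{facets}}g(\mathbf n,t)\le2\int g(\mathbf n,0)\,d\mathbf n+\kappa_d\rho\iint g(\mathbf n,t)\,\mathbb P(b\ge t)\,d\mathbf n\,dt . \tag{4}$$

### 3.2. Colored geometries and ensemble averages

Each cell is independently assigned material $\beta$ with probability $p$, and material $\alpha$ otherwise. In a given realization, a polygonal trajectory $\gamma$ with collision points $\mathbf r_i$ has law

$$\varpi(\gamma)\,\lambda(d\gamma),\qquad \varpi(\gamma)=\prod_i\sigma(\mathbf r_i)\,\exp\Big(-\int_\gamma\sigma\Big). \tag{5}$$

The measure $\lambda$ consists of the source and one factor $d\ell\,d\boldsymbol\omega$ per collision. It does not depend on the medium. Averaging a score over Eq. (5) and over the medium gives $\langle\mathcal O\rangle_{\rm ref}$.

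## 4. The Poisson Cell Sampling approach

Let $d=2$ or $3$, and let $Q'$ denote the law $Q$ at density $\rho_\beta$. PCS differs from CLS only inside material $\beta$.

1. Sample the source. With probability $1-p$, start in $\alpha$. Otherwise start in $\beta$, inside the cell containing the birth point in a fresh tessellation of density $\rho_\beta$.
2. In $\alpha$, draw the distances to a collision and to a chunk, with rates $\sigma_\alpha$ and $\nu s$. Move to whichever of the collision, the chunk and the slab face comes first.
3. On reaching a chunk at $\mathbf z$, draw a cell from $Q'_{\mathbf z,\mathbf e}$ and fill it with $\beta$.
4. Follow the particle until it leaves its cell or the slab. Then discard the cell. If the particle is still in the slab, return to step 2.

Step 3 requires no distribution of volumes or facet numbers, because the cell can be built by radial generation, as is done for Voronoi cells [16]. After the entry hyperplane, add hyperplanes in order of distance from $\mathbf z$, with uniform normals and exponential gaps of rate $\kappa_d\rho_\beta$. Stop when the next distance exceeds the radius about $\mathbf z$ of the polytope obtained so far. The mean number of hyperplanes drawn depends only on $d$.

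A straight chord through the sampled cell is exponential with mean $\Lambda_\beta/s$. Hence PCS coincides with CLS when $\sigma_\beta=0$, and it is exact when neither material scatters. Poisson-Box Sampling lacks this last property. For black chunks in a void, its boxes of mean side $3\Lambda/2$ attenuate a normal beam as $e^{-2\nu x/3}$ instead of $e^{-\nu x}$, however small $p$ is.

## 5. Accuracy of Poisson Cell Sampling

**Theorem 1.** *Let $d\in\{2,3\}$, $p\le1/2$ and $\sigma_\alpha\Lambda_\alpha+\tau\ge\tau_0>0$. There is an explicit function $w\in[0,1]$ of the PCS history such that every score satisfies*

$$\langle w\mathcal O\rangle_{\rm PCS}\le\langle\mathcal O\rangle_{\rm ref}\le\langle w\mathcal O\rangle_{\rm PCS}+\langle1-w\rangle_{\rm PCS}. \tag{6}$$

*Moreover,*

$$|\langle\mathcal O\rangle_{\rm ref}-\langle\mathcal O\rangle_{\rm PCS}|\le\langle1-w\rangle_{\rm PCS}\le K\,p\log(e/p), \tag{7}$$

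*where $K$ depends only on $L/\Lambda_\alpha$, $\sigma_\alpha\Lambda_\alpha$ and $\tau_0$.*

No upper bound on $\tau$ is required. The bounds in Eq. (6) can be estimated during the PCS run itself, if the cells and flights of the current history are retained.

We bound the true path density from below and then use conservation of probability, following Gallavotti's approach to the Lorentz gas [17]. The additional work is to control the hyperplanes shared between cells and the arbitrarily long random walks inside them. Throughout this section, $\varepsilon=p\log(e/p)$, and $\lesssim$ hides constants with the same dependence as $K$.

### 5.1. Comparison of path densities

A *flight* is a straight segment in $\alpha$ between consecutive events: birth, collision, chunk entry, chunk exit or leakage. Consider a history with $m$ flights of total projected length $\ell_\alpha$. Its cells $C_i$ have $f_i$ facets, and $F=\sum f_i$.

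Call the history *separated* if:

- it starts in $\alpha$;
- no facet hyperplane of one of its cells meets another of its cells;
- no flight meets the interior of any of its cells.

The cells of a separated history are disjoint. Define

$$w=\mathbf 1_{\rm separated}\,e^{-pZ},\qquad Z=2m(1+F)+\nu\ell_\alpha+\sum_i\Theta[C_i].$$

**Lemma 1.** *The reference law of the trajectory and the $\beta$ cells it visits is at least $w$ times the PCS law.*

*Proof.* By Eq. (2), the cell intensity at density $\rho_\beta$ is $(1-p)^fe^{p\Theta[C]}M(dC)$. By Eq. (3), each chunk entry in PCS contributes $\nu/\rho_\beta=p/(1-p)$ times this measure. On separated histories, the PCS law is therefore

$$(1-p)\,e^{-\nu\ell_\alpha}\prod_i\Big[p(1-p)^{f_i-1}e^{p\Theta[C_i]}M(dC_i)\Big]\varpi(\gamma)\lambda(d\gamma). \tag{8}$$

The same history occurs in the reference medium when the $C_i$ are cells of color $\beta$ and every other cell met by $\gamma$ has color $\alpha$. The factor $\varpi(\gamma)$ is then unchanged.

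The $F$ facet hyperplanes are distinct, and none of them cuts another $C_i$. By the multivariate Mecke formula, the intensity of this tuple of cells is

$$e^{-\Theta(\bigcup_i[C_i])}\prod_i\Theta_*(dC_i)\ \ge\ \prod_iM(dC_i).$$

Given the tuple, the remaining hyperplanes form a Poisson process with intensity $\Theta$ outside $\bigcup_i[C_i]$.

Let $N$ be the number of other cells met by the flights. A flight meets at most one more cell than the number of hyperplanes that cross it. Each facet hyperplane crosses a given flight at most once. Thus $\mathbb EN\le m(1+F)+\rho\ell_\alpha$.

For $p\le1/2$ we have $-\log(1-p)\le p+p^2\le 2p$. Jensen's inequality then gives

$$\mathbb E(1-p)^N\ge\exp\{-2pm(1+F)-(1+p)\nu\ell_\alpha\}.$$

The reference law is at least this quantity times $\prod_i[pM(dC_i)]\,\varpi\,\lambda$. Comparison with Eq. (8) proves the claim. ∎

Applying Lemma 1 to $\mathcal O$ and to $1-\mathcal O$ gives Eq. (6). The value $\langle\mathcal O\rangle_{\rm PCS}$ lies in the same interval, which gives the first inequality in Eq. (7).

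It remains to bound $\langle1-w\rangle_{\rm PCS}$. A start in $\beta$ has probability $p$, so in the rest of this section we consider PCS histories that start in $\alpha$.

### 5.2. Directions leaving a convex chunk

The next estimate shows that a chunk cannot focus scattered particles, whatever its opacity.

**Lemma 2.** *There is a universal constant $A$ with the following property. Let $\Omega\ne\mathbb R^3$ be an open convex set filled with a homogeneous isotropic scatterer. From any initial state, the probability of colliding at least once and then leaving $\Omega$ with direction in $d\boldsymbol\omega$ is at most $A\,d\boldsymbol\omega$.*

*Proof.* Measure lengths in mean free paths. Let $t_n$ be the distance from the $n$th collision to $\partial\Omega$. Put $\Psi(t)=3-e^{-t}$ for $t>0$ and $\Psi(t)=0$ otherwise. Set $t_{n+1}=0$ if the particle escapes after collision $n$.

Take a supporting plane at the boundary point nearest to collision $n$. Let $\zeta$ be the inward normal component of the next free displacement. It has a fixed symmetric law, and convexity gives $\Psi(t_{n+1})\le\Psi(t_n+\zeta)$.

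Treating $|\zeta|<t$ and $|\zeta|\ge t$ separately, we find for $t>0$

$$\Psi(t)-\tfrac12[\Psi(t+\zeta)+\Psi(t-\zeta)]\ge e^{-t}\min\{\cosh\zeta-1,\tfrac12\}.$$

Let $c>0$ be the expectation of the last minimum. Summing over the collisions gives $c\,\mathbb E\sum_ne^{-t_n}\le3$.

Collision $n$ emits isotropically, and the emitted particle escapes in a given direction with probability at most $e^{-t_n}$. Hence $A=3/c$ suffices. ∎

Let *step* $j$ consist of flight $j$ and the passage through the cell at its end, if there is one. From now on we index cells by steps. Write $\mathbf z_j$ for the projected endpoint of flight $j$, and $b_j$ for the radius associated with $C_j$. If there is no cell, put $b_j=f_j=0$. Let $\mathcal F_j$ be the past at the start of flight $j$, including its direction $\boldsymbol\omega_j$.

We say that a step *scatters* if it contains a collision. Lemma 2 and the isotropy of collisions in $\alpha$ imply

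$$\mathbb P\big(\text{step }j\text{ scatters},\ \boldsymbol\omega_{j+1}\in d\boldsymbol\omega\ \big|\ \mathcal F_j,\text{ flight }j,\ C_j\big)\le A\,d\boldsymbol\omega. \tag{9}$$

### 5.3. Length of a history

**Lemma 3.** *From any state in $\alpha$, each moment of $Y=m+\nu\ell_\alpha+\sum_j(f_j+\rho b_j)$ is $\lesssim1$.*

*Proof.* A step neither scatters nor leaks with probability at most

$$\frac{\nu s}{\nu s+\sigma_\alpha}\cdot\frac s{s+\tau}\le\frac1{1+\tau_0}.$$

Put $\delta=\tau_0/(1+\tau_0)$ and $\theta=\delta/(2A)$. By Eq. (9), with probability at least $\delta/2$ the particle either leaks or starts its next flight with $|\omega_x|\ge\theta$. Such a flight reaches a face with probability at least $e^{-(\nu+\sigma_\alpha)L/\theta}$. Thus $m$ has a uniform geometric tail.

The contribution of step $j$ to $Y$ has bounded moments given $\mathcal F_j$. Minkowski's inequality gives $\|Y\|_q\lesssim\sum_j\mathbb P(m\ge j)^{1/q}\lesssim1$. ∎

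Since $Z\lesssim Y^2$, we obtain $\mathbb E(1-e^{-pZ})\lesssim p$.

We also need to control flights with small $s$. Call flight $j$ *fresh* if $j=1$ or step $j-1$ scatters. Every flight has the direction of the most recent fresh flight, so

$$\sum_js_j^{-1}\le m\Big(\sum_{j\ \rm fresh}s_j^{-3/2}\Big)^{2/3}.$$

For $d=2,3$, the integral $\int s^{-3/2}d\boldsymbol\omega$ is finite. By Eq. (9) and the assumption on the source, the sum over fresh flights has mean $\lesssim\mathbb Em$. Hölder's inequality now yields

$$\mathbb E\Big[Y\sum_js_j^{-1}\Big]\lesssim1. \tag{10}$$

### 5.4. Histories that are not separated

We use two elementary estimates, valid for $a\ge1$. First, let $\mathbf e$ be a fixed unit vector and let $\mathbf n$ be uniform on the unit sphere of $\mathbb R^d$. Then

$$\mathbb P(|\mathbf n\cdot\mathbf e|\le\delta)\le\delta,\qquad\text{hence}\qquad \mathbb E\min\Big\{1,\frac{ap}{|\mathbf n\cdot\mathbf e|}\Big\}\le a\varepsilon. \tag{11}$$

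Second, if $\kappa b\le ap$, then for all $\mathbf z,\mathbf z'$

$$\int_0^\infty\kappa e^{-\kappa r}\min\Big\{1,\frac b{|\mathbf z+r\mathbf e-\mathbf z'|}\Big\}dr\le3a\varepsilon. \tag{12}$$

To see this, note that the denominator is at least $|r-r_0|$ for some $r_0$. The region $|r-r_0|>1/\kappa$ contributes at most $ap$, and its complement at most $2a\varepsilon$.

**Lemma 4.** *A history fails to be separated with probability $\lesssim\varepsilon$.*

*Proof.* For each flight, choose a hyperplane containing its projection, as a function of its initial position and direction. Let $\mathcal H_j$ be the list of:

- the facet hyperplanes of the cells $C_i$ with $i<j$;
- the hyperplanes chosen for those flights $i<j$ for which one of the steps $i,\dots,j-1$ scatters.

Consider the following events, with $i<j$.

**(a)** A facet hyperplane of $C_j$ meets $C_i$.

**(b)** Step $j$ scatters, and the line carrying flight $j+1$ meets $C_i$.

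**(c)** The cell $C_j$ meets a hyperplane of $\mathcal H_j$.

If none of these occurs, the history is separated. The condition on facets follows from (a) and (c). A flight on the line by which the particle entered or left a cell, with no scattering in between, misses the interior of that cell by convexity. All other earlier flights are covered by (c), and all other later flights by (b).

*Event (a).* A hyperplane at distance $t$ from $\mathbf z_j$ can meet $C_i$ only if $|\mathbf n\cdot(\mathbf z_i-\mathbf z_j)|\le t+b_i$. By Eqs. (4) and (11), the probability of (a), given $\mathcal F_j$ and $\mathbf z_j$, is

$$\lesssim\min\Big\{1,\frac{\Lambda+b_i}{|\mathbf z_j-\mathbf z_i|}\Big\}. \tag{13}$$

The projected distance to a chunk entry has density at most $\nu e^{-\nu r}$. Equation (12) therefore gives a probability $\lesssim(1+\rho b_i)\varepsilon$ given $\mathcal F_j$.

*Event (b).* The new line must meet both balls, of radii $b_i$ and $b_j$, about $\mathbf z_i$ and $\mathbf z_j$. For a fixed unit vector $\mathbf n$ perpendicular to $\mathbf z_j-\mathbf z_i$, this forces

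$$|\mathbf e_{j+1}\cdot\mathbf n|\le\frac{b_i+b_j}{|\mathbf z_j-\mathbf z_i|}.$$

Applying Eqs. (9) and (11) and averaging over $b_j$ gives the bound (13) again.

If flight $j$ ends at a chunk, we conclude as in (a). If it ends at a collision in $\alpha$, we use Eq. (12) with $\kappa=\sigma_\alpha/s_j$. The probability is then $\lesssim(1+\rho b_i)\varepsilon/s_j$.

Summing over $i<j$ and using Eq. (10), events (a) and (b) have total probability $\lesssim\varepsilon$.

*Event (c).* Let $h\in\mathcal H_j$ have normal $\mathbf n_h$. The cell $C_j$ can meet $h$ only if $\mathbf z_j$ is within distance $b_j$ of $h$. This restricts the projected flight length to an interval of size $2b_j/|\mathbf e_j\cdot\mathbf n_h|$. Given $\mathcal F_j$, the probability is therefore

$$\lesssim g(\mathbf e_j,h):=\min\Big\{1,\frac p{|\mathbf e_j\cdot\mathbf n_h|}\Big\}.$$

Assign the pair $(j,h)$ to the smallest index $k\le j$ such that $h\in\mathcal H_k$ and none of the steps $k,\dots,j-1$ scatters. Then $\mathbf e_k=\mathbf e_j$. By minimality, either flight $k$ is fresh, or $h$ is a facet hyperplane of $C_{k-1}$ and $\mathbf e_k=\mathbf e_{k-1}$.

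Given $\mathcal F_k$, the mean number of remaining flights is $\lesssim1$ by Lemma 3. The total probability of (c) is thus

$$\lesssim\mathbb E\sum_{k\ \rm fresh}\ \sum_{h\in\mathcal H_k}g(\mathbf e_k,h)+\mathbb E\sum_k\ \sum_{h\text{ facet of }C_k}g(\mathbf e_k,h).$$

When step $k-1$ scatters, the list $\mathcal H_k$ is determined by the conditioning in Eq. (9) for that step, and it has at most $Y$ entries. By Eqs. (9) and (11), the first term is $\lesssim\varepsilon\,\mathbb E(mY)$. By Eqs. (4) and (11), the second is $\lesssim\varepsilon\,\mathbb Em$. Lemma 3 completes the proof. ∎

Together with $\mathbb E(1-e^{-pZ})\lesssim p$, Lemma 4 proves Theorem 1. Lemma 3 also shows that the mean number of flights and of sampled hyperplanes per history stays bounded as $p\to0$.

## 6. The bias of Chord Length Sampling

In Secs. 6.1–6.4, material $\alpha$ is a void, $\beta$ is a pure scatterer with $\sigma=\sigma_\beta$, and the source is that of *suite* I. We let $p\to0$ at fixed $\nu$ and $\tau>0$, so that $\Lambda$ and $\Lambda_\beta$ tend to zero. Put

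$$a_d=\int\frac{\omega_x^2}{s}\,d\boldsymbol\omega,\qquad(a_1,a_2,a_3)=\Big(\frac12,\frac\pi8,\frac13\Big).$$

**Theorem 2.** *The limit*

$$\Gamma_d(\tau)=\lim_{L\to\infty}\ \lim_{p\to0}\ \frac{\langle T\rangle_{\rm CLS}}{\langle T\rangle_{\rm ref}}$$

*exists for $d=1,2,3$. For every $\tau>0$,*

$$\Gamma_1(\tau)=1+\tfrac32\tau,\qquad 1<\Gamma_d(\tau)\le\min\{2,\,1+3a_d\tau\}<\Gamma_1(\tau)\quad(d=2,3).$$

*As $\tau\to\infty$, both $\Gamma_2$ and $\Gamma_3$ converge, and*

$$\Gamma_3(\infty)=\frac12+\frac43q_\infty=1.447\ldots,\qquad \Gamma_2(\infty)\ge1+\frac{\pi^2}{16}=1.616\ldots,$$

*where $q_\infty=0.7104\ldots$ is Hopf's constant. In particular, $\Gamma_1>\Gamma_2>\Gamma_3>1$ for all sufficiently large $\tau$.*

The value of $\Gamma_1$ also follows from the diffusion coefficients in [10], and we include it for comparison. By Theorem 1, the corresponding ratio for PCS equals $1$ for $d=2,3$ and every $\tau>0$.

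### 6.1. Reduction to point scatterers

In both CLS and PCS, a passage through a chunk has a law independent of $p$ when lengths are measured in units of $\Lambda_\beta$. Let $P(\boldsymbol\omega,d\boldsymbol\omega')$ be the law of the exit direction. In both algorithms

$$P=u\,I+P_s,\qquad u=\frac s{s+\tau},$$

where $u$ is the probability of no collision and $P_s$ has a bounded density.

Consider the process with point-like chunks, whose direction jumps according to $P$ at rate $\nu s$. By the argument of Lemma 3, it leaves the slab after finitely many jumps. Almost surely, no jump occurs on a face. Inserting the chunk displacements therefore leaves the exit face unchanged once $p$ is small enough.

By dominated convergence, the transmission of each algorithm tends to that of its point process. For $d=2,3$, Theorem 1 identifies the limit of $\langle T\rangle_{\rm ref}$ with that of PCS.

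Write $(g,g')=\int s\,g\,g'\,d\boldsymbol\omega$. We verify below that both kernels $P$ are self-adjoint for this product. The operator $\mathcal L=\nu s(I-P)$ is then self-adjoint in $L^2(d\boldsymbol\omega)$. The next lemma is a version of the classical $K$-integral argument [18].

**Lemma 5.** *Suppose that $\mathcal L\chi=\omega_x$ with $\chi$ bounded, and put $D=\int\omega_x\chi\,d\boldsymbol\omega$. Then $T=4D/(L+\vartheta)$ with $|\vartheta|\le2\|\chi\|_\infty$.*

*Proof.* Let $\psi(x,\boldsymbol\omega)$ be the probability of leaving through $x=L$. It satisfies $\omega_x\partial_x\psi=\mathcal L\psi$. Since $\mathcal L1=0$, the current $J=\int\omega_x\psi\,d\boldsymbol\omega$ is constant in $x$. Evaluating it at $x=0$ gives $J=T/4$.

By self-adjointness, $\partial_x\int\omega_x\chi\psi\,d\boldsymbol\omega=J$. Integration over the slab gives

$$JL=D-\int\omega_x\chi\,[1-\psi(L)]\,d\boldsymbol\omega-\int\omega_x\chi\,\psi(0)\,d\boldsymbol\omega.$$

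The functions $1-\psi(L)$ and $\psi(0)$ are nonnegative and supported on opposite hemispheres. Each has integral $J$ against $|\omega_x|$. Each of the last two terms is therefore at most $J\|\chi\|_\infty$ in modulus. ∎

In CLS, a collision erases all memory of the entry direction, so

$$P_s(\boldsymbol\omega,d\boldsymbol\omega')=[1-u(\boldsymbol\omega)]\,\frac{u(\boldsymbol\omega')\,d\boldsymbol\omega'}{\int u\,d\boldsymbol\omega''}.$$

This kernel is self-adjoint because $s(1-u)=\tau u$. It annihilates odd functions of $\boldsymbol\omega$. With $W=1-u$ and $e_x=\omega_x/s$, we obtain $\chi=W^{-1}e_x/\nu$ and

$$\nu D_{\rm CLS}=(e_x,W^{-1}e_x)=a_d+\frac1{3\tau}. \tag{14}$$

### 6.2. Slab geometries

For $d=1$, each realization transmits like a homogeneous slab of the same optical thickness $t$. The proof of Lemma 5 applies to that slab with $\mathcal Lg=g-\int g\,d\boldsymbol\omega$ and $\chi=\omega_x$. It gives $T=4/[3(t+\vartheta)]$ with $|\vartheta|\le2$.

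As $p\to0$, the thickness $t$ converges in law to a compound Poisson variable. Its number of terms has mean $\nu L$, and each term is exponential with mean $\tau$.

As $L\to\infty$, we have $t/L\to\nu\tau$ in probability, and the event $t<\nu\tau L/2$ has exponentially small probability. Thus $L\langle T\rangle_{\rm ref}\to4/(3\nu\tau)$. Equation (14) gives $\Gamma_1=1+3\tau/2$.

### 6.3. Two-dimensional extruded and three-dimensional geometries

For a cell $C$, let $\ell(\mathbf z,\boldsymbol\omega)$ be the path length from $\mathbf z$ to its boundary. Put

$$(Ug)(\mathbf z)=\int g(\boldsymbol\omega)\,e^{-\sigma\ell(\mathbf z,\boldsymbol\omega)}\,d\boldsymbol\omega,\qquad\check g(\boldsymbol\omega)=g(-\boldsymbol\omega).$$

Let $\mathcal K$ be the operator on $L^2(C)$ that propagates one collision to the next. Its kernel is symmetric and nonnegative, and its row integrals are bounded by a number less than $1$. Hence $(I-\mathcal K)^{-1}\ge I/2$.

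An incident angular flux $g$ produces the first-collision density $\sigma U\check g$. Summing over all later collisions and averaging with Eq. (3) gives

$$(g,P_sg')=\frac{\tau}{\mathbb E_*|C|}\ \mathbb E_*\int_C(U\check g)\,(I-\mathcal K)^{-1}Ug'\,d\mathbf z, \tag{15}$$

where $\mathbb E_*$ averages over the typical cell at density $\rho_\beta$.

The law of the cell is invariant under point reflection. It follows from Eq. (15) that $P_s$ is self-adjoint and preserves odd functions. On odd functions, set $B=-P_s$. Then

$$0\le B\le W. \tag{16}$$

The first inequality follows from Eq. (15). The second holds because $P_s$ is a self-adjoint nonnegative kernel with row integrals $W$.

Since $W\ge\tau/(1+\tau)$, the equation $\mathcal L\chi=\omega_x$ has the odd solution $\chi=(W+B)^{-1}e_x/\nu$. This solution is bounded. Indeed, $W\chi=e_x/\nu+P_s\chi$, and Lemma 2 gives

$$|P_s\chi|\le A\int|\chi|\,d\boldsymbol\omega\le A\,(\chi,\chi)^{1/2}\Big(\int\frac{d\boldsymbol\omega}s\Big)^{1/2}<\infty .$$

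Lemma 5 now shows that $\Gamma_d=D_{\rm CLS}/D_{\rm ref}$, where

$$\nu D_{\rm ref}=(e_x,(W+B)^{-1}e_x)=\max_{g\ \rm odd}\big[\,2(e_x,g)-(g,(W+B)g)\,\big]. \tag{17}$$

Equations (14), (16) and (17) give $1\le\Gamma_d\le2$.

*Strictness of the lower bound.* By Eq. (17), $\Gamma_d=1$ would require $(g_0,Bg_0)=0$ for $g_0=W^{-1}e_x$. By Eq. (15), this means that $Ug_0=0$ for almost every cell.

The function $Ug_0$ is the first component of the vector field $\mathbf V=U(\mathbf e/W)$. As $\mathbf z$ approaches an interior point $\mathbf z_0$ of a facet with outward normal $\mathbf n$,

$$\mathbf n\cdot\mathbf V(\mathbf z)\to\int_{\mathbf n\cdot\mathbf e>0}\frac{\mathbf n\cdot\mathbf e}{W}\Big(1-e^{-\sigma\ell(\mathbf z_0,-\boldsymbol\omega)}\Big)d\boldsymbol\omega>0.$$

So $\mathbf V$ does not vanish identically in any cell. By isotropy, its first component has positive mean square. Hence $\Gamma_d>1$.

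*Comparison with $d=1$.* Let $v(\mathbf z,\boldsymbol\omega)$ be the mean $x$ component of the exit direction from $C$, minus $\omega_x$. It vanishes on the outgoing boundary and satisfies

$$\boldsymbol\omega_\parallel\cdot\nabla v=\sigma\Big(v-\int v\,d\boldsymbol\omega\Big)+\sigma\omega_x.$$

Multiply by $v$ and integrate over positions and directions. The left side is nonpositive and the first term on the right is nonnegative, so $\iint\omega_xv\le0$. Multiplying instead by $\omega_x$ gives

$$-\int_{\rm incoming}|\mathbf n\cdot\boldsymbol\omega_\parallel|\,\omega_x\,v=\sigma\iint\omega_xv+\frac{\sigma|C|}3\le\frac{\sigma|C|}3.$$

Averaging over cells turns this into $(\omega_x,(I-P)\omega_x)\le\tau/3$. The choice $g=\omega_x/\tau$ in Eq. (17) then gives $\nu D_{\rm ref}\ge1/(3\tau)$. Therefore $\Gamma_d\le1+3a_d\tau<\Gamma_1$.

### 6.4. Opaque chunks

The entry point lies almost surely in the interior of a facet. As $\tau\to\infty$, the cell near that point becomes a half-space on the scale of the mean free path.

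A particle leaves a conservative half-space after finitely many collisions, because its depth performs a symmetric random walk. Thus $P(\boldsymbol\omega,\cdot)$ converges in total variation to the half-space reflection law, averaged over the entry normal.

It follows that $W+B$ converges strongly to an operator $I+B_\infty$. The inverses are uniformly bounded, so they also converge strongly, and

$$\Gamma_d(\infty)=\frac{(e_x,e_x)}{(e_x,(I+B_\infty)^{-1}e_x)}. \tag{18}$$

Under the weight $s\,d\boldsymbol\omega$, the normal $\mathbf n$ is uniform in $\mathbb R^d$. Given $\mathbf n$, the incident direction follows the cosine law.

We now use Chandrasekhar's solution for a conservative half-space [18]. The entry and exit azimuths are independent and uniform. The cosines with the normal have joint density

$$\Xi(\mu,\mu')=\frac{\mu\mu'H(\mu)H(\mu')}{\mu+\mu'},\qquad\text{where}\quad\int_0^1\frac{\mu'H(\mu')}{\mu+\mu'}\,d\mu'=\frac2{H(\mu)}.$$

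The moments $H_k=\int_0^1\mu^kH\,d\mu$ satisfy $H_1=2/\sqrt3$ and $H_2=q_\infty H_1$.

For odd $g$, let $\bar g(\mathbf n,\mu)$ be its average over the circle $\mathbf n\cdot\boldsymbol\omega=\mu$. Then

$$(g,B_\infty g)=(1,1)\ \mathbb E_{\mathbf n}\iint\Xi(\mu,\mu')\,\bar g(\mathbf n,\mu)\,\bar g(\mathbf n,\mu')\,d\mu\,d\mu'. \tag{19}$$

*The case $d=3$.* By rotation invariance, $e_x=\omega_x$ is an eigenfunction of $B_\infty$. Its circular average is $\mu n_x$, so the eigenvalue is

$$\iint\mu\mu'\,\Xi\,d\mu\,d\mu'=\int_0^1\mu^2H(\mu)\Big(H_1-\frac{2\mu}{H(\mu)}\Big)d\mu=H_1H_2-\frac12.$$

Equation (18) gives $\Gamma_3(\infty)=\frac12+H_1H_2=\frac12+\frac43q_\infty$.

*The case $d=2$.* The kernel $\Xi$ is positive semidefinite, since $1/(\mu+\mu')=\int_0^\infty e^{-\mu t}e^{-\mu't}dt$. Its marginal density is $2\mu$. The Cauchy–Schwarz inequality for this quadratic form bounds the double integral in Eq. (19) from below by $\hat g(\mathbf n)^2$, where

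$$\hat g(\mathbf n)=\int_0^12\mu\,\bar g(\mathbf n,\mu)\,d\mu=4\int(\mathbf n\cdot\boldsymbol\omega)_+\,g\,d\boldsymbol\omega.$$

Hence $B_\infty\ge B_0$, where $B_0$ is the Lambertian operator defined by $(g,B_0g')=(1,1)\,\mathbb E_{\mathbf n}[\hat g\,\hat g']$.

Direct integration gives

$$(1,1)=\frac\pi4,\qquad\hat e_x=\frac\pi4n_x,\qquad\mathbb E_{\mathbf n}[(\mathbf n\cdot\boldsymbol\omega)_+n_x]=\frac{\omega_x}4.$$

Thus $B_0e_x=(\pi^2/16)\,e_x$, and Eq. (18) gives $\Gamma_2(\infty)\ge1+\pi^2/16$. This completes the proof of Theorem 2. ∎

### 6.5. Absorbing chunks

If $\beta$ does not scatter, PCS and CLS coincide. Theorem 1 then bounds the error of CLS itself by $O(p\log(1/p))$ for $d=2,3$. The sign of this error can be determined at any volume fraction.

**Theorem 3.** *Suppose that $\Sigma_\beta\ge\Sigma_\alpha$ and $\sigma_\beta\le\sigma_\alpha$. For $d=1,2,3$, all $p$ and $\Lambda$, and with or without reflecting side walls, $\langle\varphi\rangle_{\rm CLS}\le\langle\varphi\rangle_{\rm ref}$ almost everywhere in position and direction. The same inequality holds for the outgoing currents.*

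*Proof.* Expand the flux or current in the number of collisions. Each term is an integral over polygonal paths with respect to a positive measure that does not depend on the medium.

Parametrize a path by its length $t$, with collisions at $t_i$. Its weight is the weight in pure $\alpha$ multiplied by $\exp(-\int\mathbf 1_\beta\,dV)$, where

$$dV=(\Sigma_\beta-\Sigma_\alpha)\,dt+\sum_i\log(\sigma_\alpha/\sigma_\beta)\,\delta_{t_i}\ \ge0.$$

Infinite atoms are treated as limits. If $\sigma_\alpha=0$, only paths without collisions contribute. It suffices to compare the mean of this factor along each fixed path.

Let $\eta(v)=1-p+pe^{-v}$. For a finite set $X$ of cuts, define $\Phi(X)=\prod_I\eta(V(I))$, where $I$ ranges over the intervals between cuts.

The function $\eta$ is log-convex and $\eta(0)=1$. A new cut that splits an interval into masses $v,v'$ multiplies $\Phi$ by $\eta(v)\eta(v')/\eta(v+v')$. This ratio is at most $1$ and is nonincreasing in $v$ and $v'$.

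Consequently, the loss $\Phi(X)-\Phi(X\cup\{t\})$ is nonnegative and can only decrease when $X$ grows. For every finite set $X'$, we obtain

$$\Phi(X)-\Phi(X\cup X')\le\sum_{t\in X'}\big[\Phi(X)-\Phi(X\cup\{t\})\big]. \tag{20}$$

In CLS, the color is redrawn at the points of a Poisson set $X_0$ of intensity $\rho s\,dt$. The mean factor is therefore $\mathbb E\Phi(X_0)$.

In the reference medium, each hyperplane $h$ cuts the path in a set $X^h$. Let $X_1$ be the union of these sets. Intervals lying in the same cell share their color, and $\eta(v+v')\ge\eta(v)\eta(v')$. The mean factor is therefore at least $\mathbb E\Phi(X_1)$.

We compare $X_0$ and $X_1$ by interpolation, as is usual in the stochastic ordering of clustered point processes (see [19] for related results). Let $X_\theta$ combine the cuts of hyperplanes of intensity $\theta\Theta$ with independent Poisson cuts of intensity $(1-\theta)\rho s\,dt$.

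The definition of $\Theta$ gives $\int\Theta(dh)\sum_{t\in X^h}\delta_t=\rho s\,dt$. Differentiating the Poisson expectation with respect to its intensity [14], we find

$$\frac{d}{d\theta}\mathbb E\Phi(X_\theta)=\int\Theta(dh)\,\mathbb E\Big\{\sum_{t\in X^h}\big[\Phi(X_\theta)-\Phi(X_\theta\cup\{t\})\big]-\big[\Phi(X_\theta)-\Phi(X_\theta\cup X^h)\big]\Big\}.$$

By Eq. (20), this derivative is nonnegative. Hence $\mathbb E\Phi(X_0)\le\mathbb E\Phi(X_1)$. ∎

The hypotheses of Theorem 3 hold in sub-cases $1b$, $2b$ and $3b$ of the benchmark. All 45 relative errors tabulated for these sub-cases in [3] are negative, in agreement with the theorem.

## 7. Conclusions

For dilute Markov mixtures in two and three dimensions, one Poisson cell is enough memory to recover the reference law of particle histories. The error of PCS is $O(p\log(1/p))$ for arbitrarily opaque chunks, while the number of hyperplanes sampled per history remains bounded on average.

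CLS misses the net backscattering of a convex chunk, represented by the operator $B$. For scattering chunks in a void, this leaves a bias that survives as the chunks shrink at fixed optical thickness. The resulting factor on the thick-slab transmission is unbounded in one dimension and at most two in higher dimensions. For opaque chunks it decreases strictly with $d$. For absorbing chunks, CLS underestimates the flux everywhere.

Several questions remain open. The constant in Eq. (7) has not been optimized and grows with $L/\Lambda_\alpha$, so the performance of PCS at the benchmark value $p=0.1$ still has to be assessed numerically, for instance with Eq. (6). Theorem 2 takes the dilute limit before the thick-slab limit, and it orders $\Gamma_2$ and $\Gamma_3$ only for large $\tau$. Extending Theorem 1 to reflecting walls and to unbounded scores, such as the *suite* II flux in a non-absorbing material, would require further estimates.

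## References

[1] G. C. Pomraning, *Linear Kinetic Theory and Particle Transport in Stochastic Mixtures*, World Scientific (1991).

[2] G. B. Zimmerman, M. L. Adams, Algorithms for Monte Carlo particle transport in binary statistical mixtures, Trans. Am. Nucl. Soc. (1991).

[3] C. Larmier, A. Lam, P. Brantley, F. Malvagi, T. Palmer, A. Zoia, Monte Carlo Chord Length Sampling for $d$-dimensional Markov binary mixtures, arXiv:1708.00765.

[4] M. L. Adams, E. W. Larsen, G. C. Pomraning, J. Quant. Spectrosc. Radiat. Transfer 42 (1989) 253.

[5] P. S. Brantley, J. Quant. Spectrosc. Radiat. Transfer 112 (2011) 599.

[6] C. Larmier, A. Zoia, F. Malvagi, E. Dumonteil, A. Mazzolo, Poisson-Box Sampling algorithms for three-dimensional Markov binary mixtures, arXiv:1708.04260.

[7] A. J. Olson, E. H. Vu, An extension of Conditional Point Sampling to multi-dimensional transport, Proc. M&C (2019).

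[8] A. Tentori et al., EPJ Web Conf. 302 (2024) 08003.

[9] F. Malvagi, C. D. Levermore, G. C. Pomraning, Asymptotic limits of a statistical transport description, Transp. Theory Stat. Phys. 18 (1989) 287.

[10] E. W. Larsen, R. Vasques, M. T. Vilhena, Particle transport in the 1-D diffusive atomic mix limit, Proc. M&C (2005); R. Vasques, N. K. Yadav, Adjusted Levermore-Pomraning equations for diffusive random systems in slab geometry, arXiv:1408.2797.

[11] M. P. Hobson, R. Padman, Mon. Not. R. Astron. Soc. 264 (1993) 161.

[12] M. Hansen, S. P. Oh, Mon. Not. R. Astron. Soc. 367 (2006) 979.

[13] N. Liang, M. Gronke, S. P. Oh, Fast Lyman-$\alpha$ radiative transfer through multiphase media, arXiv:2612.28735.

[14] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).

[15] R. Schneider, W. Weil, *Stochastic and Integral Geometry*, Springer (2008).

[16] M. P. Quine, D. F. Watson, Radial generation of $n$-dimensional Poisson processes, J. Appl. Probab. 21 (1984) 548.

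[17] G. Gallavotti, Rigorous theory of the Boltzmann equation in the Lorentz gas, Nota interna 358, Università di Roma (1972).

[18] S. Chandrasekhar, *Radiative Transfer*, Oxford University Press (1950).

[19] B. Błaszczyszyn, D. Yogeshwaran, Adv. Appl. Probab. 41 (2009) 623.
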